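\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\GG}{\mathcal G_0}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large On the Dirichlet problem for the Yang--Mills equation with distributional boundary value
\footnotetext{2020 \emph{Mathematics Subject Classification}. 58E15, 35J57, 42B37.
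\endgraf \emph{Key words and phrases}: Yang--Mills equation, Carleson measure, form boundedness, ill-posedness.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact Lie group and $n\ge2$. We show that the Dirichlet problem for the Yang--Mills equation on $\R^n\times\R_+$ is well posed, modulo gauge, for all distributional boundary connections with small form bound relative to $\sqrt{-\Delta}$. Up to gauge, the solutions are characterized by the Carleson condition
$$\int_0^\infty\!\!\int_{\R^n}|tF_A|^2\phi^2\,dx\,dt\le\epsilon^2\int_0^\infty\!\!\int_{\R^n}|\nabla\phi|^2\,dx\,dt,\qquad \phi\in C_c^\infty(\R^{n+1}),$$
with $\epsilon$ small. Their action is in general infinite. For $n=3$ we also solve the problem for data of any size in $L^3$, and for compactly supported data of any size in $B^{-1/2}_{\infty,2}$. If the Lie algebra is not abelian, the solution map is discontinuous in $\BMO^{-1}$ and in $B^{-1/2}_{\infty,q}$ for every $q>2$.
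\end{abstract}

\section{Introduction and main results}

The Dirichlet problem for harmonic functions can be solved far outside the class of finite energy. By the work of Fefferman and Stein \cite{FS} and of Fabes, Johnson and Neri \cite{FJN}, the Poisson integrals of BMO functions are exactly the harmonic functions for which $|t\nabla u|^2\,dx\,dt/t$ is a Carleson measure. Scale invariant conditions of this kind also govern several nonlinear problems. Koch and Tataru \cite{KT} used one to solve the Navier--Stokes equations for small data in $\BMO^{-1}$, the space of divergences of BMO vector fields. Diebou and Koch \cite{DK} treated harmonic maps with small rough boundary values.

For the Yang--Mills equation, the Dirichlet problem has been studied mainly in the class of finite action. Marini \cite{Ma} solved it for smooth data in dimension four. Data in the trace space $H^{1/2}$ were treated by Rivi\`ere \cite{Ri} and Berchenko-Kogan \cite{BK}. See also Marini, Maitra and Moncrief \cite{MMM} for the half-space, and Petrache and Rivi\`ere \cite{PR} for dimension five. Usula \cite{Us} solved the problem at infinity on conformally compact manifolds, for regular data near a nondegenerate solution. On the half-space, Gross \cite[Section 7]{Gr} lists questions of existence and uniqueness that arise already for $H^{1/2}$ data. For the Yang--Mills heat flow, on the other hand, there is a theory with distributional data \cite{CC,CCHS}, motivated by quantum field theory, and Chevyrev \cite{Ch} found an obstruction to it at regularity $-1/2$.

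To our knowledge, it has remained open whether the Dirichlet problem can be solved for distributional data, or even for small data in the critical space $L^n(\R^n)$, and in particular whether the Koch--Tataru theorem has an analogue for it. This paper answers these questions. There are three difficulties. The quadratic term of the equation is not a divergence. This term need not be integrable up to the boundary, so the normal component of the connection cannot be found from the usual Neumann problem. Finally, a condition on the curvature yields a boundary value only after a suitable global gauge has been constructed.

We first fix the setting. Let $n\ge2$ and $U=\R^n\times(0,\infty)$, with points $z=(x,t)$. Latin indices run from $1$ to $n$, Greek indices from $0$ to $n$, and $\partial_0=\partial_t$. The notation $L^2_\loc(\overline U)$, $W^{1,2}_\loc(\overline U)$ refers to integrability on all bounded subsets of $U$. Let $G$ be a compact group of unitary matrices with Lie algebra $\g$. Matrices carry the Hilbert--Schmidt norm. A connection is a $\g$-valued one-form $A=A_0\,dt+\sum_iA_i\,dx_i$, with tangential part $A_T=(A_1,\dots,A_n)$. We put $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$ and
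$$(F_A)_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu],\qquad \J_\nu(A)=\sum_\mu D_\mu(F_A)_{\mu\nu}.$$
We call $A$ a \emph{Yang--Mills connection} if it is smooth in $U$ and $\J(A)=0$. A gauge transformation $g:U\to G$ acts by $A^g=g^{-1}Ag+g^{-1}dg$, and it preserves $|F_A|$ and $|\J(A)|$.

The trace of a function $u$ on $U$ is the limit
$$\tr u=\lim_{\tau\to0}\frac1\tau\int_\tau^{2\tau}u(\cdot,t)\,dt\quad\text{in }\mathcal D'(\R^n),$$
when it exists. The \emph{boundary value} of $A$ is $\tr A_T$. The gauge transformations equal to the identity on the boundary form the group
$$\GG=\{g\in W^{1,2}_\loc(\overline U;G):\ (g-1)/t\in L^2_\loc(\overline U)\}.$$

The space $X$ consists of the functions $f$ on $U$ such that $|f|^2dz$ is a Carleson measure for the Dirichlet integral, that is,
$$\|f\|_X:=\sup\{\|f\phi\|_{L^2(U)}:\ \phi\in C_c^\infty(\R^{n+1}),\ \|\nabla\phi\|_{L^2(U)}\le1\}<\infty.$$
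The test functions need not vanish at $t=0$. The space $\M$ consists of the distributions $a$ on $\R^n$ with
$$\|a\|_\M:=\sup\{|\langle a,\varphi^2\rangle|:\ \varphi\in C_c^\infty(\R^n;\R),\ \|\varphi\|_{\dot H^{1/2}}\le1\}<\infty.$$
This is the homogeneous version of the class of relativistic form bounded potentials of Maz'ya and Verbitsky \cite{MV3}. Both norms are invariant under the scaling $A\mapsto\lambda A(\lambda\,\cdot)$ of the equation. Boundary data are always $\g$-valued one-forms on $\R^n$.

Our first result solves the problem for small data and characterizes the solutions.

\begin{theorem}\label{thm1}
There are constants $\epsilon_0,\epsilon_1,C>0$, depending only on $n$ and $G$, with the following properties.

(i) If $\|a\|_\M\le\epsilon_0$, there is a Yang--Mills connection $E(a)$ with boundary value $a$. One has $E(0)=0$ and, for any two such data,
$$\|E(a)-E(a')\|_X+\|t(F_{E(a)}-F_{E(a')})\|_X\le C\|a-a'\|_\M.$$

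(ii) If $A$ is a Yang--Mills connection with $\|tF_A\|_X\le\epsilon_1$, then $A^g=E(a)$ for a smooth $g:U\to G$ and a datum $a$ with
$$C^{-1}\|tF_A\|_X\le\|a\|_\M\le C\|tF_A\|_X.$$

(iii) If $A$ is a Yang--Mills connection with $\|A\|_X+\|tF_A\|_X\le\epsilon_1$, then $A$ has a boundary value $a$ with $\|a\|_\M\le\epsilon_0$, and $A^g=E(a)$ for a smooth $g\in\GG$.
\end{theorem}

In dimension four, only the part of the datum that cannot be approximated by test forms has to be small.

\begin{theorem}\label{thm2}
Let $n=3$. There is $\epsilon_2>0$ such that every $a\in\M$ with $\operatorname{dist}_\M(a,C_c^\infty)<\epsilon_2$ is the boundary value of a Yang--Mills connection $A\in L^2_\loc(\overline U)$ with $tF_A\in X$.
\end{theorem}

By conformal invariance, for $n=3$ both theorems also apply to the Dirichlet problem at infinity on the half-space model of $\mathbb H^4$. In terms of classical spaces they give the following.

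\begin{corollary}\label{cor}
(i) Theorem \ref{thm1}(i) applies to small data in $L^{n,\infty}(\R^n)$, and to small data in $B^{-1/2}_{\infty,2}(\R^n)$ supported in the unit ball.

(ii) Theorem \ref{thm2} applies to every $a\in L^3(\R^3)$ and to every compactly supported $a\in B^{-1/2}_{\infty,2}(\R^3)$. The latter class contains all compactly supported data of H\"older regularity $s>-1/2$.
\end{corollary}

The Besov indices cannot be improved, and the Koch--Tataru space is too large.

\begin{theorem}\label{thm3}
Suppose that $\g$ is not abelian, and let $0<\epsilon\le\epsilon_0$. There are $z_0\in U$ and smooth data $a_m$, supported in the unit ball, such that $\|a_m\|_\M\le\epsilon$,
$$a_m\to0\quad\text{in }\BMO^{-1}\text{ and in }B^{-1/2}_{\infty,q}\text{ for all }q\in(2,\infty],$$
and $\liminf_{m\to\infty}|F_{E(a_m)}(z_0)|>0$.
\end{theorem}

Since $|F|$ is gauge invariant, no change of gauge removes this discontinuity.

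The linear estimates rest on the theory of Maz'ya and Verbitsky \cite{MV1,MV2}, which was applied to other quadratic equations in \cite{HMV,PP}. To prove Theorem \ref{thm1}(i) we solve only the tangential equations, and we recover both the normal component and the remaining equation from $t=\infty$. For Theorem \ref{thm2} we minimize a relative action by the method of Sedlacek \cite{Se}, with coercivity coming from Hardy's inequality in an axial gauge. Theorem \ref{thm3} uses an interaction from high to low frequencies, as in \cite{BP,Ch}.

Section 2 collects facts about $X$ and about gauge transformations, and Section 3 contains the linear theory. Theorem \ref{thm1} is proved in Sections 4 and 5, Theorem \ref{thm2} and Corollary \ref{cor} in Section 6, and Theorem \ref{thm3} in Section 7.

Constants denoted by $C$ may change at each occurrence. Unless stated otherwise, they depend only on $n$, $G$ and the number of derivatives involved.

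\section{Preliminaries and auxiliary tools}

\subsection{The Carleson norm and Whitney balls}

For $z=(x,t)\in U$ and an integer $k\ge0$, set
$$|u|_k(z)=\|u(z+t\,\cdot)\|_{C^{k,1/2}(B(0,1/4))},\qquad \Av f(z)=\Big(\fint_{B(z,t/2)}|f|^2\Big)^{1/2}.$$
Let $|u|'_k$ be defined like $|u|_k$, with radius $1/2$ in place of $1/4$. We use the norms
$$\|u\|_{Y^k}=\big\||u|_k\big\|_X,\qquad \|J\|_{Z^k}=\big\|(t|J|_k)^{1/2}\big\|_X^2=\sup_{\|\nabla\phi\|_2\le1}\int_Ut|J|_k\,\phi^2,$$
and the Hardy operator $Hf(x,t)=\int_t^\infty|f(x,s)|\,ds/s$.

\begin{lemma}\label{basic}
(i) $\int_{V\cap U}|f|^2\le Cr^{n-1}\|f\|_X^2$ for every ball $V$ of radius $r$.

(ii) $\|\Av f\|_X+\|t\Av f\|_\infty\le C\|f\|_X$.

(iii) If $(f,f')$ is either $(|u|_k,|u|_k')$ or $((t|u|_k)^{1/2},(t|u|'_k)^{1/2})$, then $\|f'\|_X+\|tf'\|_\infty\le C\|f\|_X$.

(iv) $\|Hf\|_X\le2\|f\|_X+6\|tf\|_\infty$.
\end{lemma}

\begin{proof}
Part (i) follows by testing with a cutoff function. For $w\in\R^{n+1}$ with $|w|\le1/2$, the maps $\Lambda_w(z)=z+tw$ are linear automorphisms of $U$, bounded together with their inverses. Hence $\|f\circ\Lambda_w\|_X\le C\|f\|_X$. Averaging in $w$ and using (i) gives (ii).

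If $\{w_j\}$ is a finite $1/32$-net in $B(0,1/2)$, then $|u|_k'\le C\sum_j|u|_k\circ\Lambda_{w_j}$. Thus $f'\le C\sum_jf\circ\Lambda_{w_j}$, which bounds $\|f'\|_X$. Moreover $f(z)\le Cf'(z')$ when $|z-z'|<t/10$. By (i) this bounds $tf$, and therefore $tf'$.

For (iv), let $L=\|tf\|_\infty$, so that $tHf\le L$. Given $\phi$, put $\phi_0(x,t)=\phi(x,0)$. Hardy's inequalities on vertical lines give $\|(\phi-\phi_0)/t\|_2\le2\|\nabla\phi\|_2$ and $\|\phi_0Hf\|_2\le2\|\phi_0f\|_2$. Therefore
$$\|\phi Hf\|_2\le2\|\phi_0f\|_2+2L\|\nabla\phi\|_2\le2\|\phi f\|_2+6L\|\nabla\phi\|_2.$$
This proves (iv).
\end{proof}

By (iii), convergence in $Y^k$ implies convergence in $C^{k,1/2}_\loc(U)$. Fatou's lemma then shows that $Y^k$ is complete. We shall use the pointwise rules
\begin{equation}\label{rules}
\begin{gathered}
|uv|_k\le C|u|_k|v|_k,\qquad |t^{\pm1}|_k\le Ct^{\pm1},\\
t|\nabla u|_k\le C|u|_{k+1},\qquad t|u|_k\le C\|u\|_{Y^k}.
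\end{gathered}
\end{equation}
Upward translation maps $B((x,t),t/4)$ into $B((x,s),s/4)$ for $s\ge t$. Consequently,
\begin{equation}\label{vertical}
\text{if }u(x,t)=\int_t^\infty v(x,s)\,ds,\quad\text{then }|u|_k\le CH(t|v|_k).
\end{equation}

Define $X(\R^{n+1})$ like $X$, with integrals over $\R^{n+1}$. By even reflection of test functions, the two norms are comparable for functions on $U$ extended by zero. Let $I_1f=|\cdot|^{-n}*f$ on $\R^{n+1}$. The three parts of the next lemma are \cite[Theorem 2.1]{MV1}, \cite[Lemma 3.1]{MV1} and \cite[Theorem I]{MV2}. Recall that $n+1\ge3$.

\begin{lemma}[Maz'ya--Verbitsky]\label{MV}
The following hold with $X=X(\R^{n+1})$.

(i) $\|I_1(|f|^2)\|_X\le C\|f\|_X^2$.

(ii) An operator that is bounded on $L^2(w)$ for every $A_1$ weight $w$, with a bound depending only on the $A_1$ constant, is bounded on $X$.

(iii) If a distribution $V$ satisfies $|\langle V,|\phi|^2\rangle|\le c\|\nabla\phi\|_2^2$ for all test functions $\phi$, then $V=\dv\Gamma$ for a curl free vector field $\Gamma\in X$, namely $\Gamma=\nabla\Delta^{-1}V$.
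\end{lemma}

\subsection{Some facts on gauge transformations}

The relation $A^g=B$ reads $dg=gB-Ag$. It implies $|dg|\le|A|+|B|$. It also implies that a $W^{1,2}_\loc$ gauge transformation between two smooth connections is smooth.

\begin{lemma}\label{invariance}
If $A\in L^2_\loc(\overline U)$ and $g\in\GG$, then $\tr(A^g-A)_T=0$.
\end{lemma}

\begin{proof}
If $v/t\in L^1_\loc(\overline U)$, then $\tau^{-1}\int_\tau^{2\tau}|v|\,dt\to0$ in $L^1_\loc(\R^n)$. So $v$ and its tangential derivatives have trace zero. Now $A^g-A=d(g-1)+v$, where $|v|\le C|g-1|(|A|+|dg|)$. The observation applies to both $g-1$ and $v$.
\end{proof}

Next we regularize a gauge transformation without changing it on the boundary.

\begin{lemma}\label{smoothing}
There is $\eta_0>0$ with the following property. Let $g\in W^{1,2}_\loc(\overline U;G)$ and $e(z)=(\fint_{B(z,t/8)}|dg|^2)^{1/2}$. On the open set $\Omega=\{te<\eta_0\}$ there is a smooth $G$-valued map $\tilde g$ with
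$$|\nabla^j\tilde g|\le C_jt^{1-j}e,\qquad j\ge1.$$
Moreover, $d\tilde g$ and $(\tilde g-g)/t$ are square integrable on bounded subsets of $\Omega$.
\end{lemma}

\begin{proof}
Take $\rho\in C_c^\infty(B(0,1/8))$ with integral one, and set $m(z)=\int\rho(w)g(z+tw)\,dw$. The Poincar\'e inequality gives
$$\operatorname{dist}(m,G)\le Cte,\qquad |\nabla^jm|\le C_jt^{1-j}e\quad(j\ge1).$$
For small $\eta_0$, let $\tilde g$ be the nearest point projection of $m$ onto $G$. The derivative bounds follow, and $|\tilde g-g|\le2|m-g|$. Finally,
$$\frac{m(z)-g(z)}t=\int\rho(w)\int_0^1w\cdot\nabla g(\Lambda_{\theta w}z)\,d\theta\,dw.$$
Since the maps $\Lambda_w$ are uniformly bi-Lipschitz, this function and $e$ belong to $L^2_\loc(\overline U)$.
\end{proof}

We also need the following classical results.

\begin{lemma}\label{classical}
There is $\eta_1>0$ such that the following hold on every ball $V\subset\R^{n+1}$ of radius $r$.

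(i) If $A$ is a smooth solution of $\J(A)=0$ in $V$ and $r^4\fint_V|F_A|^2\le\eta_1^2$, then
$$\sup_{\frac12V}r^j|D^jF_A|\le C_j\Big(\fint_V|F_A|^2\Big)^{1/2},\qquad j\ge0.$$

(ii) Let $n=3$. If $A$ is smooth on $\overline V$ and $\|F_A\|_{L^2(V)}\le\eta_1$, there is $g\in W^{2,2}(V;G)$ with $\dv A^g=0$ and $\|A^g\|_4+\|\nabla A^g\|_2\le C\|F_A\|_2$. A divergence free weak solution of the Yang--Mills equation in $W^{1,2}(V)$ is smooth in $V$.

(iii) Let $n=3$. A smooth Yang--Mills connection of finite action on a bundle over the punctured ball extends smoothly, together with the bundle, across the puncture.
\end{lemma}

For (i) with $j=0$, see \cite{U1,Na} and \cite[Theorem 2.2.1]{Ti}; when $n=2$, add a variable. The case $j\ge1$ follows from elliptic estimates in a local Coulomb gauge. Parts (ii) and (iii) are due to Uhlenbeck \cite{U2,U1}; see also \cite{Se,Ri}.

\section{Green potentials and Poisson extension}

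Let $K(z,z')$ be the Dirichlet Green function of $-\Delta$ on $U$, and write $KJ=\int_UK(\cdot,z')J(z')\,dz'$. With $\bar z'=(x',-t')$, the reflection formula gives
\begin{equation}\label{green}
0\le K(z,z')\le\frac{Ctt'}{|z-z'|^{n-1}|z-\bar z'|^2},\qquad|\nabla_{z'}K(z,z')|\le\frac{Ct}{|z-z'|^n|z-\bar z'|}.
\end{equation}

\begin{lemma}\label{potential}
If $J\in Z^k$, then $-\Delta KJ=J$, $\tr KJ=0$ and $\|KJ\|_{Y^{k+2}}\le C\|J\|_{Z^k}$.
\end{lemma}

\begin{proof}
By \eqref{green}, $|KJ|\le CI_1(t|J|)$. So $\|KJ\|_X\le C\|J\|_{Z^k}$ by Lemma \ref{MV}(i), and the equation holds by Fubini's theorem. Put $f'=(t|J|'_k)^{1/2}$. The interior Schauder estimate reads
$$|KJ|_{k+2}\le C\Av(KJ)+C(tf')f'.$$
The norm bound now follows from Lemma \ref{basic}(ii) and (iii).

Next, $\int_{\R^n}K((x,t),z')\,dx=\min\{t,t'\}$. For $t<1<R$, this and \eqref{green} give
$$\int_{|x|<R}|KJ(x,t)|\,dx\le\int_{|z'|<4R}\min\Big\{\frac t{t'},1\Big\}t'|J|\,dz'+CR^nt\int_{|z'|\ge4R}\frac{t'|J|}{|z'|^{n+1}}\,dz'.$$
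Both terms tend to zero as $t\to0$, by Lemma \ref{basic}(i) and dominated convergence.
\end{proof}

The next proposition is a theorem of Fabes--Johnson--Neri type \cite{FJN} for $X$. Injectivity is proved by odd reflection and a Liouville theorem, as in \cite[Section 4]{JL}.

\begin{proposition}\label{poisson}
Every harmonic function $h\in X$ has a trace, and $\|h\|_{Y^k}\le C_k\|h\|_X$. The map $\tr$ is an isomorphism from the harmonic functions in $X$ onto $\M$.
\end{proposition}

\begin{proof}
The estimate follows from $|h|_k\le C_k\Av h$. Put $w=\int_t^\infty\nabla_xh\,ds$. Then $\dv_xw=\partial_th$, and $\|w\|_X\le C\|h\|_X$ by Lemma \ref{basic}(iv). Thus $\Gamma=(-w,h)$ is divergence free, and
\begin{equation}\label{flux}
\int_{\R^n}h(x,\tau)\psi(x,\tau)\,dx=-\int_{t>\tau}\Gamma\cdot\nabla\psi,\qquad\psi\in C_c^\infty(\R^{n+1}).
\end{equation}
Taking $\psi$ independent of $t$ near $t=0$, we see that $h(\cdot,\tau)$ converges to a distribution $a$. Taking $\psi=\phi^2$, we get
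$$|\langle a,\phi(\cdot,0)^2\rangle|\le2\|\Gamma\|_X\|\nabla\phi\|^2_{L^2(U)}.$$
The infimum of the last Dirichlet integral over all extensions of $\varphi$ is $\|\varphi\|^2_{\dot H^{1/2}}$. Hence $\|a\|_\M\le C\|h\|_X$.

Suppose that $a=0$, and let $v$ be the convolution of $h$ in $x$ with a test function. Then $v$ is harmonic and tends to zero locally uniformly as $t\to0$. It is bounded for $t\le1$ by \eqref{flux} and Lemma \ref{basic}(i), and for $t\ge1$ because $th$ is bounded. Its odd reflection is a bounded entire harmonic function, so $v=0$. Hence $h=0$.

Conversely, let $a\in\M$. By the trace inequality, Lemma \ref{MV}(iii) applies to $V=a\otimes\delta_0(t)$. The resulting field $\Gamma=(\Gamma_T,\Gamma_0)$ is curl free and divergence free for $t\ne0$, so it is harmonic there. On $U$ define
$$\widetilde\Gamma(x,t)=\big(\Gamma_T(x,t)+\Gamma_T(x,-t),\ \Gamma_0(x,t)-\Gamma_0(x,-t)\big).$$
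This field is harmonic, divergence free and in $X$. If $\psi$ is even in $t$ and independent of $t$ near $t=0$, then
$$\langle a,\psi(\cdot,0)\rangle=-\int_U\widetilde\Gamma\cdot\nabla\psi=\lim_{\tau\to0}\int_{\R^n}\widetilde\Gamma_0(x,\tau)\psi(x,0)\,dx.$$
So $\tr\widetilde\Gamma_0=a$. Both spaces are complete, and the open mapping theorem finishes the proof.
\end{proof}

We write $P$ for the inverse of $\tr$. The last linear estimate will be used to fix the gauge.

\begin{lemma}\label{divergence}
For a vector field $B\in Y^4$, let $SB=-\int_U\nabla_{z'}K(\cdot,z')\cdot B(z')\,dz'$. Then $-\Delta SB=\dv B$ and $\|t^{-1}SB\|_{Y^5}\le C\|B\|_{Y^4}$.
\end{lemma}

\begin{proof}
Split the integral at $|z-z'|=t/4$. By \eqref{green},
$$t^{-1}|SB|\le C|B|_0+C\mathcal T|B|,\qquad\mathcal Tf(z)=\int_U\frac{f(z')}{|z-\bar z'|^{n+1}}\,dz'.$$
Let $r=|z-\bar z'|$. If $\zeta=(y,s)$ satisfies $|y-x|<r<s<2r$, then $z,z'\in B(\zeta,3s)$. Hence
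$$r^{-n-1}\le C\int_Us^{-2n-2}\mathbf 1_{B(\zeta,3s)}(z)\mathbf 1_{B(\zeta,3s)}(z')\,d\zeta.$$
It follows that $\int_U f_1\mathcal Tf_2\le C\int Mf_1\,Mf_2$ for $f_1,f_2\ge0$, where $M$ is the Hardy--Littlewood maximal operator on $\R^{n+1}$. If $w\in A_1\subset A_2$, then $M$ is bounded on $L^2(w)$ and on $L^2(w^{-1})$. By duality, $\mathcal T$ is bounded on $L^2(w)$. Lemma \ref{MV}(ii) gives $\|t^{-1}SB\|_X\le C\|B\|_{Y^4}$.

The equation follows from Fubini's theorem. We conclude by the Schauder estimate $|t^{-1}SB|_5\le C\Av(t^{-1}SB)+C|B|_4'$.
\end{proof}

\section{From $\M$ to Yang--Mills connections}

We write
\begin{equation}\label{expand}
\J(A)=\Delta A-d(\dv A)+N(A),\qquad N(A)=Q(A,A)+R(A,A,A),
\end{equation}
where
\begin{align*}
Q(A,B)_\nu&=\sum_\mu\big(\partial_\mu[A_\mu,B_\nu]+[A_\mu,\partial_\mu B_\nu-\partial_\nu B_\mu]\big),\\
R(A,B,B')_\nu&=\sum_\mu[A_\mu,[B_\mu,B'_\nu]].
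\end{align*}
By \eqref{rules}, $t|Q(A,B)|_2\le C|A|_3|B|_3$ and $t|R(A,B,B')|_2\le C|A|_3|B|_3\|B'\|_{Y^3}$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{multi}
\begin{gathered}
\|Q(A,B)\|_{Z^2}\le C\|A\|_{Y^3}\|B\|_{Y^3},\\
\|R(A,B,B')\|_{Z^2}\le C\|A\|_{Y^3}\|B\|_{Y^3}\|B'\|_{Y^3}.
\end{gathered}
\end{equation}

For a tangential one-form $u\in Y^4$, define the connection $\A u$ by
$$(\A u)_T=u,\qquad(\A u)_0(x,t)=\int_t^\infty\dv_xu(x,s)\,ds.$$
Then $\dv\A u=0$. By \eqref{vertical} and Lemma \ref{basic}(iv), $\|\A u\|_{Y^3}\le C\|u\|_{Y^4}$.

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
{\bf Step 1.} Consider the equation
\begin{equation}\label{fixed}
u=Pa+KN_T(\A u)
\end{equation}
in $Y^4$. By \eqref{multi} and Lemma \ref{potential}, the map $u\mapsto KN_T(\A u)$ vanishes at $0$ and has Lipschitz constant at most $Cr$ on the ball of radius $r\le1$. Fix $r_0$ for which this constant is at most $1/2$. Choose $\epsilon_0$ so that $\|Pa\|_{Y^4}\le r_0/2$ when $\|a\|_\M\le\epsilon_0$. Then \eqref{fixed} has a unique solution $u_a$ with $\|u_a\|_{Y^4}\le r_0$, and
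$$\|u_a-u_{a'}\|_{Y^4}\le C\|a-a'\|_\M.$$
Set $E(a)=\A u_a$. Its boundary value is $a$, and the stated estimate follows from \eqref{rules}.

{\bf Step 2.} Let $A=E(a)$, which is of class $C^{3,1/2}$. By \eqref{expand} and \eqref{fixed}, $\J_i(A)=0$ for $1\le i\le n$. Every $C^3$ connection satisfies
$$\sum_\nu D_\nu\J_\nu(A)=\frac12\sum_{\mu,\nu}[(F_A)_{\nu\mu},(F_A)_{\mu\nu}]=0.$$
Hence $D_0\J_0(A)=0$, and $|\J_0(A)|$ does not depend on $t$. But $|\J_0(A)|\le Ct^{-3}$ by \eqref{rules}. Letting $t\to\infty$ gives $\J_0(A)=0$. Now $\Delta A=-N(A)$ holds for all components, and Schauder theory shows that $A$ is smooth.
\end{proof}

\begin{proposition}\label{unique}
Suppose that $\|A\|_{Y^4}$ is sufficiently small, $\J(A)=0$ and $\dv A=0$. Then $A=E(a)$ for some $a$ with $\|a\|_\M\le C\|A\|_{Y^4}$.
\end{proposition}

\begin{proof}
Since $A_0\to0$ as $t\to\infty$, we have $A=\A A_T$. The form $A_T-KN_T(A)$ is harmonic, with $X$ norm at most $C\|A\|_{Y^4}$. By Proposition \ref{poisson}, it equals $Pa$ with $\|a\|_\M\le C\|A\|_{Y^4}\le\epsilon_0$. So $A_T$ solves \eqref{fixed} in the ball of radius $r_0$, and $A_T=u_a$.
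\end{proof}

\section{From Yang--Mills connections to $\M$}

We change the gauge twice in order to reach Proposition \ref{unique}.

\begin{proposition}\label{temporal}
Let $A$ be a Yang--Mills connection with $\|tF_A\|_X$ sufficiently small. There is a smooth $g:U\to G$ with $\|A^g\|_{Y^4}\le C\|tF_A\|_X$.
\end{proposition}

\begin{proof}
Put $f=\Av(tF_A)$. Then $\|f\|_X+\|tf\|_\infty\le C\|tF_A\|_X$, and Lemma \ref{classical}(i) gives
\begin{equation}\label{covariant}
\sup_{B(z,t/4)}|D^jF_A|\le C_jt^{-1-j}f(z)\le C_jt^{-2-j}.
\end{equation}
For $L\ge1$, use parallel transport along the rays from $(0,L)$ in the plane $t=L$, and then along vertical lines. This gives a smooth gauge $B^L=A^{g_L}$ with $B^L_0=0$ and $\sum_ix_iB^L_i(x,L)=0$. If $F^L$ is its curvature, then
\begin{equation}\label{axial}
B^L_i(x,t)=\int_0^1\theta\sum_lx_lF^L_{li}(\theta x,L)\,d\theta-\int_t^LF^L_{0i}(x,s)\,ds.
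\end{equation}

We claim that, on $\{|x|\le L,\ t\le L\}$ and uniformly in $L$,
\begin{equation}\label{ordinary}
|\nabla^jF^L|\le C_jt^{-2-j},\qquad|\nabla^jB^L|\le C_jt^{-1-j}.
\end{equation}
Indeed, $\nabla^jF^L$ is a sum of products of one covariant derivative of $F^L$ with derivatives of $B^L$ of order less than $j$. So the first bound of order $j$ follows from \eqref{covariant} and the second bound of lower orders. The second bound of order $j$ then follows from \eqref{axial}. This proves the claim by induction.

Since $dg_L=g_LB^L-Ag_L$, a subsequence of $(g_L,B^L)$ converges in $C^\infty_\loc(U)$ to a pair $(g,B)$ with $B=A^g$. By dominated convergence in \eqref{axial},
$$B_0=0,\qquad B_i(x,t)=-\int_t^\infty(F_B)_{0i}(x,s)\,ds.$$
The bounds \eqref{ordinary} pass to $B$. Together with the first inequality in \eqref{covariant}, they give $t|F_B|_4\le Cf$. Hence $|B|_4\le CHf$ by \eqref{vertical}, and Lemma \ref{basic}(iv) completes the proof.
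\end{proof}

\begin{lemma}\label{coulomb}
If $\|B\|_{Y^4}$ is sufficiently small, there is $g\in\GG$ of class $C^5$ with $\dv B^g=0$ and $\|B^g\|_{Y^4}\le C\|B\|_{Y^4}$.
\end{lemma}

\begin{proof}
For $\xi:U\to\g$, put $\|\xi\|=\|t^{-1}\xi\|_{Y^5}$. By \eqref{rules}, $\sup_U|\xi|_5+\|d\xi\|_{Y^4}\le C\|\xi\|$. We have $B^{\exp\xi}=B+d\xi+\mathcal R(\xi)$, where
$$\mathcal R(\xi)=\sum_{j\ge1}\frac{(-\ad\xi)^j}{j!}\Big(B+\frac{d\xi}{j+1}\Big).$$
Thus $\mathcal R(0)=0$ and, for $\|\xi\|,\|\xi'\|\le r\le1$,
$$\|\mathcal R(\xi)-\mathcal R(\xi')\|_{Y^4}\le C(\|B\|_{Y^4}+r)\|\xi-\xi'\|.$$
By Lemma \ref{divergence}, the map $\xi\mapsto S(B+\mathcal R(\xi))$ is a contraction of a ball of radius $C\|B\|_{Y^4}$. Its fixed point satisfies $\dv(B+d\xi+\mathcal R(\xi))=0$. Since $\xi/t$ and $d\xi$ lie in $X\subset L^2_\loc(\overline U)$, the map $g=\exp\xi$ belongs to $\GG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii) and (iii)]
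For (ii), apply Proposition \ref{temporal}, Lemma \ref{coulomb} and Proposition \ref{unique} in this order. We obtain $A^g=E(a)$ with $\|a\|_\M\le C\|tF_A\|_X$. The map $g$ is smooth because both connections are. The lower bound follows from (i) and $|F_A|=|F_{E(a)}|$.

For (iii), let $\kappa=\|A\|_X+\|tF_A\|_X$. By Proposition \ref{temporal}, $A=B^h$ with $h$ smooth and $\|B\|_{Y^4}\le C\kappa$. Then $\|dh\|_X\le C\kappa$. For small $\kappa$, Lemma \ref{basic}(i) shows that Lemma \ref{smoothing} applies to $h$ with $\Omega=U$. The resulting map satisfies
$$|\tilde h|_4\le C,\qquad|d\tilde h|_4\le C\Av(dh),\qquad h^{-1}\tilde h\in\GG.$$
Consequently $A^{h^{-1}\tilde h}=B^{\tilde h}$ has $Y^4$ norm at most $C\kappa$. Lemma \ref{coulomb} and Proposition \ref{unique} now give $g\in\GG$ with $A^g=E(a)$ and $\|a\|_\M\le C\kappa$. Again $g$ is smooth. By Lemma \ref{invariance}, $A$ has boundary value $a$.
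\end{proof}

\section{Large data in dimension four}

In this section $n=3$. We show that an approximate solution, possibly of infinite action, can be corrected without changing its boundary value.

\begin{proposition}\label{correction}
There is $\eta>0$ with the following property. Let $B$ be a smooth connection on $U$ such that
$$B\in L^2_\loc(\overline U),\qquad tF_B\in X,\qquad t\J(B)\in L^2(U),$$
and $t|B|+t^2|F_B|\le\eta$ outside a compact set $\mathcal C\subset U$. Then there is a Yang--Mills connection $A\in L^2_\loc(\overline U)$ with $tF_A\in X$ and $\tr(A-B)_T=0$.
\end{proposition}

\begin{proof}
We use the convention $|F|^2=\sum_{\mu<\nu}|F_{\mu\nu}|^2$ and the formula $F_{B+b}=F_B+d_Bb+b\wedge b$, where $d_B$ is the covariant exterior derivative. For a one-form $c\in C_c^\infty(U)$, define the relative action
$$\mathcal E(c)=\int_U\big(|F_{B+c}|^2-|F_B|^2\big).$$

{\bf Step 1.} We prove that $\mathcal E$ is coercive modulo gauge. Let $g$ solve
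$$\partial_tg=gB_0-(B_0+c_0)g,\qquad g=1\text{ for small }t.$$
Then $(B+c)^g=B+b$ with $b_0=0$, and $b$ vanishes for small $t$ and for large $|x|$. Put $\Phi=F_{B+b}-F_B$. Since $|\Phi|\le|F_{B+c}|+|F_B|=O(t^{-2})$, we have $\Phi\in L^2(U)$.

Because $b_0=0$, the identity $\Phi_{0i}=\partial_tb_i+[B_0,b_i]$ holds with no quadratic term. Hence $|\partial_t|b||\le|\Phi|$. So $b$ is bounded, and Hardy's inequality gives
\begin{equation}\label{hardy}
\|b/t\|_2\le2\|\Phi\|_2.
\end{equation}

Choose $\chi\in C_c^\infty(U;[0,1])$ equal to one on $\mathcal C$, and let $F'=(1-\chi)F_B$. By gauge invariance,
$$\mathcal E(c)=\|\Phi\|_2^2+2\int\langle\chi F_B,\Phi\rangle+2\int\langle F',d_Bb\rangle+2\int\langle F',b\wedge b\rangle.$$
The first integral is at most $C_B\|\Phi\|_2$ in absolute value, with $C_B$ independent of $c$. In the second we integrate by parts over $\{t<L\}$. The boundary term is $O(L^{-2})$, and $t\,d_B^*F'\in L^2$ by hypothesis. So \eqref{hardy} gives the same bound. The third integral is at most $C\eta\|b/t\|_2^2$ in absolute value. For small $\eta$ we conclude that
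\begin{equation}\label{coercive}
\mathcal E(c)\ge\tfrac12\|\Phi\|_2^2-C_B.
\end{equation}

{\bf Step 2.} Let $c_k$ be a minimizing sequence for $\mathcal E$, and let $b_k,\Phi_k$ be as in Step 1. By \eqref{hardy} and \eqref{coercive}, we may assume that $b_k/t\rightharpoonup b/t$ and $\Phi_k\rightharpoonup\Phi$ in $L^2(U)$. We may also assume that $|\Phi_k|^2dz$ converges vaguely to a finite measure $\nu$ on $U$. Let $\Sigma$ be the finite set of points with $\nu(\{z\})\ge\eta_1^2/4$.

Each point of $U\setminus\Sigma$ is the center of a ball $V\Subset U\setminus\Sigma$ with $\|F_{B+b_k}\|_{L^2(V)}\le\eta_1$ for large $k$. Lemma \ref{classical}(ii) gives divergence free connections $\hat A_k=(B+b_k)^{g_k}$ that are bounded in $W^{1,2}(V)$. Then $g_k$ is bounded in $W^{1,2}(V)$ as well. Along a subsequence, $\hat A_k\rightharpoonup\hat A_V$ and $g_k\rightharpoonup g_V$ in $W^{1,2}(V)$, and $g_k\to g_V$ almost everywhere. By Rellich's theorem, $F_{\hat A_k}\rightharpoonup F_{\hat A_V}$ in $L^2(V)$. Passing to the limit gives
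\begin{equation}\label{limit}
\hat A_V=(B+b)^{g_V},\qquad F_{\hat A_V}=g_V^{-1}(F_B+\Phi)g_V.
\end{equation}

Let $\omega\in C_c^\infty(V)$ be a one-form and $|s|\le1$. On $V$, the connection $\hat A_k+s\omega$ is a gauge transform of $B+c_k+s\omega_k$, where $\omega_k\in W^{1,2}$ has compact support in $V$. Since $W^{1,2}(V)\subset L^4(V)$, mollification shows that $\mathcal E(c_k+s\omega_k)\ge\inf\mathcal E$. Therefore
$$\inf\mathcal E-\mathcal E(c_k)\le2s\int_V\langle F_{\hat A_k},d_{\hat A_k}\omega\rangle+C_\omega s^2,$$
with $C_\omega$ independent of $k$ and $s$. The forms $d_{\hat A_k}\omega$ converge strongly in $L^2$. Letting $k\to\infty$ and then $s\to0^\pm$, we find that $\hat A_V$ is a weak solution. It is smooth by Lemma \ref{classical}(ii).

On overlaps, the maps $g_V^{-1}g_{V'}$ take $\hat A_V$ to $\hat A_{V'}$, so they are smooth. They define a bundle over $U\setminus\Sigma$ with a smooth Yang--Mills connection, whose action is finite near $\Sigma$ by \eqref{limit}. By Lemma \ref{classical}(iii), the bundle and the connection extend to $U$. The extended bundle is trivial because $U$ is contractible.

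We thus obtain a Yang--Mills connection $\hat A$ on $U$ and a map $g\in W^{1,2}_\loc(U\setminus\Sigma;G)$ with
\begin{equation}\label{global}
\hat A^g=B+b,\qquad|F_{\hat A}|=|F_B+\Phi|.
\end{equation}
Since $|dg|\le|\hat A|+|B|+|b|$ and points are removable for $W^{1,2}$, we have $g\in W^{1,2}_\loc(U;G)$. After a smooth change of gauge we may assume that $\hat A_0=0$.

{\bf Step 3.} It remains to find a smooth gauge with the correct boundary value. Enlarge $\mathcal C$ so that
$$\int_{U\setminus\mathcal C}\big(|\Phi|^2+|b/t|^2\big)\le\eta^2.$$
If $B(z,t/2)$ misses $\mathcal C$, then \eqref{global} and Lemma \ref{classical}(i) give $t^2|F_{\hat A}(z)|\le C\eta$. This applies to all $z$ outside a compact subset of $U$, and in particular for $t\le\delta$ with some $\delta>0$. Hence $L=\sup_Ut^2|F_{\hat A}|$ is finite, and
$$t|F_{\hat A}|\le t|F_B|+\min\{t|\Phi|,L/t\}\le t|F_B|+(L|\Phi|)^{1/2}.$$
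The last function lies in $L^4(U)$, which is contained in $X$ by the Sobolev inequality. So $tF_{\hat A}\in X$.

Since $\partial_t\hat A_i=(F_{\hat A})_{0i}$, for $t\le\delta$ we have
$$|\hat A(x,t)|\le|\hat A(x,\delta)|+\min\{H(tF_{\hat A})(x,t),\,C\eta/t\}.$$
Thus $\hat A\in L^2_\loc(\overline U)$ and $g\in W^{1,2}_\loc(\overline U;G)$. As the dimension is four, $t^2\fint_{B(z,t/8)}|b|^2\le C\eta^2$ for $t\le\delta$. It follows that there is a smooth function $\delta_1:\R^3\to(0,\delta/2)$ with
$$t\Big(\fint_{B(z,t/8)}|dg|^2\Big)^{1/2}\le C\eta\qquad\text{for }t<\delta_1(x).$$
For small $\eta$, Lemma \ref{smoothing} provides $\tilde g$ on this region.

Choose a smooth function $\theta$ on $U$ with $0<\theta(x,t)<\delta_1(x)$ and $\theta(x,t)=t$ for $t<\delta_1(x)/2$. Put $h(x,t)=\tilde g(x,\theta(x,t))$. Then $h$ is smooth on $U$, it lies in $W^{1,2}_\loc(\overline U;G)$, and $h^{-1}g\in\GG$. The Yang--Mills connection $A=\hat A^h$ belongs to $L^2_\loc(\overline U)$ and satisfies $A^{h^{-1}g}=B+b$. Since $b/t\in L^2$, we have $\tr b=0$. Lemma \ref{invariance} gives $\tr(A-B)_T=0$.
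\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $a=a'+a''$ with $\|a'\|_\M<\epsilon_2\le\epsilon_0$ and $a''\in C_c^\infty$. Extend $a''$ to a one-form $\alpha\in C_c^\infty(\R^{n+1})$. Put $A'=E(a')$ and $B=A'+\alpha$. Then $B\in L^2_\loc(\overline U)$ has boundary value $a$. Since $\J(A')=0$, we have
\begin{align*}
|F_B-F_{A'}|&\le C_\alpha(1+|A'|)\mathbf 1_{\operatorname{supp}\alpha},\\
|\J(B)|&\le C_\alpha(1+|\nabla A'|+|A'|^2)\mathbf 1_{\operatorname{supp}\alpha}.
\end{align*}
By \eqref{rules}, $t(|\nabla A'|+|A'|^2)\le C|A'|_3\in X$. Hence $tF_B\in X$ and $t\J(B)\in L^2$. Moreover,
$$t|B|+t^2|F_B|\le C\epsilon_2+C_\alpha t\,\mathbf 1_{\operatorname{supp}\alpha}.$$
If $C\epsilon_2\le\eta/2$, the right side is at most $\eta$ outside a compact subset of $U$. So Proposition \ref{correction} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The embedding $\dot H^{1/2}\subset L^{2n/(n-1),2}$ gives $\|a\|_\M\le C\|a\|_{L^{n,\infty}}$.

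Now let $a$ be supported in a fixed ball, let $\chi\in C_c^\infty$ equal one near that ball, and put $v=\chi\varphi$. Then $\|v\|_{H^{1/2}}\le C_\chi\|\varphi\|_{\dot H^{1/2}}$. Also
$$\|v^2(\cdot+y)-v^2\|_1\le2\|v\|_2\|v(\cdot+y)-v\|_2,$$
so $\|v^2\|_{B^{1/2}_{1,2}}\le C\|v\|^2_{H^{1/2}}$. By duality, $\|a\|_\M\le C_\chi\|a\|_{B^{-1/2}_{\infty,2}}$. This proves (i).

For (ii), note that $C_c^\infty$ is dense in $L^3$. Also, mollifications converge in $B^{-1/2}_{\infty,2}$, because the last index is finite. In both cases $\operatorname{dist}_\M(a,C_c^\infty)=0$.
\end{proof}

\section{Ill-posedness in $\BMO^{-1}$ and in Besov spaces}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $T_1,T_2\in\g$ with $T_3=[T_1,T_2]\ne0$, and a nonzero real function $\psi\in C_c^\infty(B(0,1))$. Constants may now depend on these choices. For $\lambda\ge1$, set
$$w_\lambda(x,t)=\lambda^{1/2}e^{-\lambda t}\psi(x)\big(T_1\cos\lambda x_1+T_2\sin\lambda x_1\big).$$
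For $m\ge2$, let $\lambda_j=m^{4j}$ and
$$W_m=m^{-1/2}\sum_{j=1}^mw_{\lambda_j}\,dx_2,\qquad\alpha_m=W_m(\cdot,0).$$
We shall take $a_m=s\alpha_m$ with a small fixed $s>0$.

{\bf Step 1.} We show that $\alpha_m$ tends to zero in the weaker norms. The primitive in $x_1$ of $\psi e^{i\lambda x_1}$ that vanishes at $-\infty$ is bounded by $C/\lambda$. Hence $\|\alpha_m\|_{\BMO^{-1}}\le C\sum_j\lambda_j^{-1/2}\to0$.

The Littlewood--Paley projections $\Delta_l$, $l\ge0$, satisfy $\|\Delta_l(\psi e^{\pm i\lambda x_1})\|_\infty\le C\min\{2^l/\lambda,\lambda/2^l\}^2$. Therefore
$$2^{-l/2}\|\Delta_l\alpha_m\|_\infty\le Cm^{-1/2}\sum_{j=1}^m\min\{2^l/\lambda_j,\lambda_j/2^l\}.$$
As a sequence in $l$, the last sum has $\ell^\infty$ norm at most $C$ and $\ell^1$ norm at most $Cm$. So $\|\alpha_m\|_{B^{-1/2}_{\infty,q}}\le Cm^{1/q-1/2}$.

{\bf Step 2.} We identify the linear part of the solution. Put $\omega_\lambda=e^{-\lambda t/2}\mathbf 1_{\{|x|\le1+t\}}$. The trace Sobolev inequality gives $\int_{|x|\le1+t}\phi(x,t)^2dx\le C(1+t)\|\nabla\phi\|_2^2$. Hence
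\begin{equation}\label{layer}
\int_U\omega_\lambda\phi^2\le C\lambda^{-1}\|\nabla\phi\|_2^2.
\end{equation}
Since $e^{-\lambda t\pm i\lambda x_1}$ is harmonic, direct differentiation gives
$$|w_\lambda|_4+|\partial_2w_\lambda|_4+t|\Delta w_\lambda|_2\le C\lambda^{1/2}\omega_\lambda.$$
Using \eqref{layer} and $\omega_\lambda\omega_{\lambda'}\le\omega_{\max\{\lambda,\lambda'\}}$, we obtain
\begin{equation}\label{cross}
\int_U|w_{\lambda_j}|_4|w_{\lambda_l}|_4\,\phi^2\le Cm^{-2|j-l|}\|\nabla\phi\|_2^2.
\end{equation}
It follows that $\|W_m\|_{Y^4}\le C$. Also $\|\Delta W_m\|_{Z^2}\le C\sum_j\lambda_j^{-1/2}\to0$.

The form $W_m+K\Delta W_m$ is harmonic, lies in $X$ and has trace $\alpha_m$. So it equals $P\alpha_m$. Thus $\|\alpha_m\|_\M\le C$ and $\|P\alpha_m-W_m\|_{Y^4}\to0$. Moreover $(\A W_m)_0=m^{-1/2}\sum_j\lambda_j^{-1}\partial_2w_{\lambda_j}$ tends to zero in $Y^3$. Writing $L_m=\A P\alpha_m$, we conclude that
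\begin{equation}\label{linear}
\|L_m-W_m\|_{Y^3}\to0,\qquad P\alpha_m\to0\ \text{ in }C^1_\loc(U).
\end{equation}

{\bf Step 3.} We compute the quadratic part. For $A=w\,dx_2$, one has $Q(A,A)_2=0$ and $Q(A,A)_\nu=-[w,\partial_\nu w]$ for $\nu\ne2$. Hence
$$Q(w_\lambda dx_2,w_\lambda dx_2)=-\lambda^2e^{-2\lambda t}\psi^2\,T_3\,dx_1.$$
By \eqref{cross}, the terms of $Q(W_m,W_m)$ with two different frequencies have total $Z^2$ norm $O(m^{-2})$. Together with \eqref{multi} and \eqref{linear}, this gives
$$\|Q(L_m,L_m)+q_mT_3\,dx_1\|_{Z^2}\to0,\qquad q_m=\frac1m\sum_{j=1}^m\lambda_j^2e^{-2\lambda_jt}\psi^2.$$

We have $\int_0^\infty t\lambda^2e^{-2\lambda t}dt=1/4$, and $K(z,z')/t'$ tends to the Poisson kernel as $t'\to0$. Therefore $Kq_m$ converges pointwise to the Poisson integral $v$ of $\psi^2/4$. The sequence is bounded in $Y^4$, so it converges in $C^1_\loc(U)$. Since $v$ is positive and vanishes at infinity, there is $z_0\in U$ with $\partial_2v(z_0)\ne0$.

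{\bf Step 4.} For small $s$ we have $\|s\alpha_m\|_\M\le\epsilon$ for all $m$. Let $u=E(s\alpha_m)_T$. By \eqref{fixed} and \eqref{multi},
$$u=sP\alpha_m+s^2KQ_T(L_m,L_m)+O(s^3)\quad\text{in }Y^4,$$
uniformly in $m$. In $C^1$ near $z_0$, Steps 2 and 3 give
$$u_1=-s^2vT_3+O(s^3)+o(1),\qquad u_2=O(s^3)+o(1),$$
as $m\to\infty$. Since $(F_{E(s\alpha_m)})_{12}=\partial_1u_2-\partial_2u_1+[u_1,u_2]$, we obtain
$$\liminf_{m\to\infty}|F_{E(s\alpha_m)}(z_0)|\ge s^2|\partial_2v(z_0)||T_3|-Cs^3.$$
The right side is positive for small $s$, which completes the proof.
\end{proof}

\begin{remark}
For data with fixed compact support and nonabelian $\g$, Corollary \ref{cor} and Theorem \ref{thm3} determine exactly the spaces $B^\sigma_{\infty,q}$ in which $E$ is continuous at zero: either $\sigma>-1/2$, or $\sigma=-1/2$ and $q\le2$. We do not claim that $\M$ is maximal among all scale invariant spaces. Theorem \ref{thm2} asserts existence only; compare \cite{IM} for multiple solutions with smooth data.
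\end{remark}

\begin{thebibliography}{99}\small
\bibitem{BK} Y. Berchenko-Kogan, Yang--Mills replacement, J. Geom. Anal. 28 (2018); arXiv:1608.06933.
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008), 2233--2247.
\bibitem{CC} S. Cao and S. Chatterjee, The Yang--Mills heat flow with random distributional initial data, Comm. Partial Differential Equations 48 (2023); arXiv:2111.10652.
\bibitem{CCHS} A. Chandra, I. Chevyrev, M. Hairer and H. Shen, Stochastic quantisation of Yang--Mills--Higgs in 3D, Invent. Math. 237 (2024), 541--696.
\bibitem{Ch} I. Chevyrev, Norm inflation for a non-linear heat equation with Gaussian initial conditions, arXiv:2205.14350.
\bibitem{DK} G. Diebou Yomgne and H. Koch, Dirichlet problem for weakly harmonic maps with rough data, Comm. Partial Differential Equations 47 (2022).
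\bibitem{FJN} E. Fabes, R. Johnson and U. Neri, Spaces of harmonic functions representable by Poisson integrals of functions in BMO and $\mathcal L_{p,\lambda}$, Indiana Univ. Math. J. 25 (1976), 159--170.
\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.
\bibitem{Gr} L. Gross, Equivalence of helicity and Euclidean self-duality for gauge fields, Nuclear Phys. B 945 (2019); arXiv:1811.07257.
\bibitem{HMV} K. Hansson, V. G. Maz'ya and I. E. Verbitsky, Criteria of solvability for multidimensional Riccati equations, Ark. Mat. 37 (1999), 87--120.
\bibitem{IM} T. Isobe and A. Marini, On topologically distinct solutions of the Dirichlet problem for Yang--Mills connections, Calc. Var. Partial Differential Equations 5 (1997), 345--358.
\bibitem{JL} R. Jiang and B. Li, On the Dirichlet problem for the Schr\"odinger equation with boundary value in BMO space, Sci. China Math. 65 (2022).
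\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations, Adv. Math. 157 (2001), 22--35.
\bibitem{Ma} A. Marini, Dirichlet and Neumann boundary value problems for Yang--Mills connections, Comm. Pure Appl. Math. 45 (1992), 1015--1050.
\bibitem{MMM} A. Marini, R. Maitra and V. Moncrief, A Euclidean signature semi-classical program, arXiv:1901.02380.
\bibitem{MV1} V. G. Maz'ya and I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, Ark. Mat. 33 (1995), 81--115.
\bibitem{MV2} V. G. Maz'ya and I. E. Verbitsky, The Schr\"odinger operator on the energy space: boundedness and compactness criteria, Acta Math. 188 (2002), 263--302.
\bibitem{MV3} V. G. Maz'ya and I. E. Verbitsky, The form boundedness criterion for the relativistic Schr\"odinger operator, Ann. Inst. Fourier 54 (2004), 317--339.
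\bibitem{Na} H. Nakajima, Compactness of the moduli space of Yang--Mills connections in higher dimensions, J. Math. Soc. Japan 40 (1988), 383--392.
\bibitem{PR} M. Petrache and T. Rivi\`ere, The resolution of the Yang--Mills Plateau problem in super-critical dimensions, Adv. Math. 316 (2017), 469--540.
\bibitem{PP} T. V. Phan and N. C. Phuc, Stationary Navier--Stokes equations with critically singular external forces: existence and stability results, Adv. Math. 241 (2013), 137--161.
\bibitem{Ri} T. Rivi\`ere, The variations of Yang--Mills Lagrangian, arXiv:1506.04554.
\bibitem{Se} S. Sedlacek, A direct method for minimizing the Yang--Mills functional over 4-manifolds, Comm. Math. Phys. 86 (1982), 515--527.
\bibitem{Ti} G. Tian, Gauge theory and calibrated geometry, I, Ann. of Math. 151 (2000), 193--268.
\bibitem{U1} K. Uhlenbeck, Removable singularities in Yang--Mills fields, Comm. Math. Phys. 83 (1982), 11--29.
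\bibitem{U2} K. Uhlenbeck, Connections with $L^p$ bounds on curvature, Comm. Math. Phys. 83 (1982), 31--42.
\bibitem{Us} M. Usula, Yang--Mills connections on conformally compact manifolds, Lett. Math. Phys. 111 (2021).
\end{thebibliography}

\end{document}
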